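\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{Critical systems and continuous colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05, 37B05, 37B10}
\footnotetext{{\it Keywords and phrases.} antichain, basis, Cantor-Bendixson rank, continuous coloring, critical graph, signed graph, subshift}}

\noindent{\bf Abstract.} De Rancourt, Lecomte and Zelen\'y found a countable antichain basis for the graphs without a continuous 2-coloring that are induced by a homeomorphism of a countable compact space of Cantor-Bendixson rank at most two. From rank three on, a basis has size continuum. We give a short self-contained proof of this theorem. In rank two, a retraction onto the set of limit points turns the coloring problem into linear equations modulo two. The same tools prove their basis theorems for closed graphs, for arbitrary homeomorphisms and for subshifts.

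\section{Introduction}

This note gives new proofs of the basis theorems of [dR-L-Z], some parts of which go back to [L]. All spaces are zero-dimensional, metrizable and compact; a countable metrizable compact space is automatically zero-dimensional. A {\bf graph} on $X$ is a symmetric irreflexive relation $G$ on $X$. For $\kappa\leq\aleph_0$, a $\kappa$-{\bf coloring} is a \emph{continuous} map from $X$ into the discrete space $\kappa$ giving distinct values to adjacent points. We write $(X,G)\preceq^i_c(Y,H)$ if some continuous injection $h:X\to Y$ satisfies $(h\times h)[G]\subseteq H$, and $\equiv^i_c$ for the associated equivalence relation. Colorability passes downwards along $\preceq^i_c$. An {\bf isomorphism} is a homeomorphism carrying one graph onto the other, and graphs are counted up to isomorphism.

A {\bf basis} for a class of graphs is a subclass having a member below each member of the class. An {\bf antichain} consists of pairwise incomparable graphs. A member of a class is {\bf minimal} if it is equivalent to every member below it.\medskip

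\noindent$\bullet$ A {\bf system} $(X,f)$ is a space with a homeomorphism, and a {\bf subsystem} is a closed set $K$ with $f[K]=K$. The {\bf induced graph} $G_f$ joins $x$ to $f(x)$ whenever $f(x)\neq x$, so its connected components are the orbits $\Orb(x)$. We call the system $\kappa$-colorable if $G_f$ is, and we keep the notation $G_f$ on subsystems. A {\bf subshift} is a subsystem of $(A^\Z,\sigma)$, where $A$ is finite and $\sigma(x)(k):=x(k+1)$. Among the graphs with no $\kappa$-coloring, $\mathcal{C}_\kappa$ is the class of the closed ones, $\mathcal{H}_\kappa$ the class of those induced by a system, and $\mathcal{S}_\kappa$ the class of those induced by a subshift.

Let $X'$ be the set of non-isolated points of $X$. The {\bf rank} of $X$ is the least ordinal at which the iteration of $X\mapsto X'$ stabilizes. Thus perfect spaces have rank zero, and a countable space has rank at most two exactly when $X'$ is finite.\medskip

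\noindent$\bullet$ Here are the examples of [dR-L-Z]. In a sequence $x\cdot y\in A^\Z$, the part $y$ starts at coordinate $0$. For a word $w$, we put $w^{-\infty}:=\cdots ww$, $w^\infty:=ww\cdots$ and $w^\Z:=w^{-\infty}\cdot w^\infty$.\smallskip

\noindent - The {\bf odd cycle} ${}_{2q+3}\Sigma$ is the orbit of $(0\cdots(2q+2))^\Z$, for $q\in\omega$.\smallskip

\noindent - On $\mathbb{X}_1:=\{0^n1^\infty\mid n\in\omega\}\cup\{0^\infty\}$, the homeomorphism $f_1$ fixes $0^\infty$ and exchanges $0^{2n}1^\infty$ with $0^{2n+1}1^\infty$.\smallskip

\noindent - Let $\mathcal{P}$ be the set of tuples ${\bf p}=(l,\lambda_0,\dots,\lambda_l,m,\varepsilon_0,\dots,\varepsilon_{l-1})$ of natural numbers with each $\lambda_i$ positive and even, $m<\lambda_0$ odd, and each $\varepsilon_i\in\{0,1\}$. Take words $w_0,\dots,w_l,b$ of lengths $\lambda_0,\dots,\lambda_l,m$, no letter being used twice. The subshift $\Sigma_{\bf p}$ is the union of the orbits of
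$$y_i:=w_i^\Z\ \ (i\leq l),\qquad z_i:=w_{i+\varepsilon_i}^{-\infty}\cdot w_{i+1-\varepsilon_i}^\infty\ \ (i<l),\qquad z_l:=w_l^{-\infty}\cdot b\,w_0^\infty.$$
We put $\mathcal{F}_{\bf p}:=\{{\bf p}'\in\mathcal{P}\mid(\Sigma_{{\bf p}'},G_\sigma)\equiv^i_c(\Sigma_{\bf p},G_\sigma)\}$.\medskip

The main result is Theorem 1.4 of [dR-L-Z]. The lower bounds in (b) and (c) are due to Lecomte [L].

\begin{thm}\label{main} (a) The odd cycles, $(\mathbb{X}_1,G_{f_1})$ and the $(\Sigma_{\bf p},G_\sigma)$'s form a basis of size $\aleph_0$ for the members of $\mathcal{H}_2$ whose space is countable of rank at most two. Each $\mathcal{F}_{\bf p}$ is finite, and keeping only its lexicographically least element gives an antichain basis of size $\aleph_0$.\smallskip

\noindent(b) Let $3\leq\xi<\omega_1$. The members of $\mathcal{H}_2$ whose space is countable of rank at most $\xi$ have a basis made of minimal elements, and every basis for them has size $2^{\aleph_0}$.\smallskip

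\noindent(c) Let $\xi<\omega_1$. Every basis for the members of $\mathcal{H}_2$ whose space has rank at most $\xi$ has size $2^{\aleph_0}$.\end{thm}

\noindent$\bullet$ Little more is needed for the other basis theorems of that paper. Let ${}_0\Sigma$, ${}_1\Sigma$ and ${}_{2q+2}\Sigma$ be the orbit closures of $0^{-\infty}\cdot10^\infty$, $0^{-\infty}\cdot1^\infty$ and $0^{-\infty}\cdot(1\cdots(2q+2))^\infty$ respectively. The first statement below is Theorem 1.6 of [dR-L-Z], and the second gathers its Theorems 1.1, 1.2 and 1.5.

\begin{thm}\label{shift} Theorem \ref{main} holds with $\mathcal{S}_2$ in place of $\mathcal{H}_2$, the basis in (a) now consisting of the $({}_n\Sigma,G_\sigma)$'s, $n\in\omega$, and the $(\Sigma_{\bf p},G_\sigma)$'s.\end{thm}

\begin{thm}\label{all} (a) Each of $\mathcal{C}_\kappa$ ($\kappa<\aleph_0$), $\mathcal{H}_\kappa$ and $\mathcal{S}_\kappa$ ($\kappa\leq\aleph_0$) has a basis made of minimal elements.\smallskip

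\noindent(b) One can take the one-point graph if $\kappa=0$, the one-edge graph if $\kappa=1$, and $(\mathbb{X}_1,G_{f_1})$ for $\mathcal{H}_\kappa$ if $\kappa\geq3$. In all other cases, every basis has size $2^{\aleph_0}$.\end{thm}

\noindent$\bullet$ The proof is shortened in three places.\smallskip

\noindent - If $X'$ is finite, a retraction of $X$ onto $X'$ commutes with $f$ outside a finite set. This describes the infinite orbits and decides which colorings of $X'$ extend (Lemma \ref{ends}). It replaces the analysis of orbit closures and the extension arguments in Sections 4.2--4.4 of [dR-L-Z].\smallskip

\noindent - An injective homomorphism defined on a \emph{critical} system is an isomorphism onto a subsystem (Lemma \ref{rigid}). With Zorn's lemma, this replaces the nested transfinite inductions, and also the separate proofs of minimality for the examples.\smallskip

\noindent - The large antichains are obtained by counting (Lemma \ref{count}), so no invariant has to be computed.\medskip

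Several ideas are borrowed. The use of compactness to shrink a system, and the removal of open sets of points of period two, come from Section 3 of [dR-L-Z]. That paper also finds $\Sigma_{\bf p}$ from an odd cycle in an auxiliary finite graph. Our multigraph is a quotient of the structure graph that Salo and T\"orm\"a [S-T] attach to a subshift of rank two, and Lemma \ref{cont} adapts their construction of block maps. We apply to it Harary's criterion for signed graphs [Ha]. Critical graphs and their joins with cliques are classical in finite combinatorics, following Dirac. Our rank three examples are variants of those in [L] and [dR-L-Z], and subshifts coding irrational rotations already serve for lower bounds in [L]. No result from these sources is assumed. The analytic completeness results of [dR-L-Z] are a separate matter and are not treated here.

\section{Fixed points}

Let $F_f$ be the set of fixed points of $f$. A clopen partition of a closed subset of $X$ is the trace of a clopen partition of $X$. So \emph{a continuous map from a closed subset of $X$ to a nonempty discrete space extends continuously to $X$}, a fact we use freely.

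The next lemma is known: see [dR-L-Z, Section 2] for (a), and [B-K] for (b).

\begin{lem}\label{fix} Let $(X,f)$ be a system.\smallskip

\noindent(a) If $F_f$ is not open, then $G_f$ has no $\aleph_0$-coloring and $(\mathbb{X}_1,G_{f_1})\preceq^i_c(X,G_f)$.\smallskip

\noindent(b) If $F_f$ is open, then $G_f$ has a $3$-coloring.\end{lem}

\pf (a) Take $x_n\notin F_f$ converging to $x\in F_f$. Then $f(x_n)\to x$ too, so a coloring would give the adjacent points $x_n,f(x_n)$ the color of $x$ for large $n$. After passing to a subsequence, the pairs $\{x_n,f(x_n)\}$ are pairwise disjoint. Send $0^{2n}1^\infty$, $0^{2n+1}1^\infty$, $0^\infty$ to $x_n$, $f(x_n)$, $x$.\smallskip

\noindent(b) Partition the compact set $X\setminus F_f$ into clopen sets $C_0,\dots,C_n$ with $C_i\cap f[C_i]=\emptyset$. Color $F_f$ with $0$. Then, for $i=0,\dots,n$, give each point of $C_i$ the least color not yet given to one of its (at most two) neighbors. Each step preserves continuity.\epf

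One condition will let us treat together subshifts and systems with $F_f$ open. In dynamical terms, it says that $F_f$ is a locally maximal invariant set.

\begin{defi} A system is {\bf admissible} if $F_f=\bigcap_{k\in\Z}f^k[W]$ for some clopen set $W$.\end{defi}

If $F_f$ is open, take $W:=F_f$. For a subshift, take $W:=\{x\mid x(0)=x(1)\}$.

\begin{lem}\label{closed} Let $(X,f)$ be admissible and $c:X\to\kappa$ be continuous. There is a closed set $D$ such that $c$ colors a subsystem $K$ exactly when $K\cap D=\emptyset$.\end{lem}

\pf The set $B:=\{x\mid c(f(x))=c(x)\}$ is clopen and contains $F_f$, and $c$ colors $K$ exactly when $K\cap B\subseteq F_f$. Put $D:=B\setminus(W\cap f[B]\cap f^{-1}[B])$. As $D\subseteq B\setminus F_f$, a subsystem colored by $c$ misses $D$. Conversely, if $K$ misses $D$, then $K\cap B$ is an invariant subset of $W$, hence a subset of $F_f$.\epf

\section{Minimal elements}

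A graph has no $0$-coloring exactly when it has a vertex, and no $1$-coloring exactly when it has an edge. The one-point and one-edge graphs are closed, and are induced by the subshifts $\Orb(0^\Z)$ and $\Orb((01)^\Z)$. This settles Theorem \ref{all} for $\kappa\leq1$, and {\bf from now on $\kappa\geq2$}.

\begin{defi} A system is $\kappa$-{\bf critical} if it is not $\kappa$-colorable, while all its proper subsystems are.\end{defi}

\begin{lem}\label{zorn} An admissible system with no $\kappa$-coloring has a $\kappa$-critical subsystem.\end{lem}

\pf By Zorn's lemma, it suffices to show that the intersection $K$ of a chain of non-$\kappa$-colorable subsystems is not $\kappa$-colorable. Otherwise extend a coloring of $K$ to a continuous map $c$ on the whole space, and take $D$ from Lemma \ref{closed}. As $K$ misses $D$, so does some member of the chain, by compactness. This member is colored by $c$, a contradiction.\epf

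\begin{lem}\label{rigid} Let $(X,f)$ be $\kappa$-critical.\smallskip

\noindent(a) The points with $f^2(x)\neq x$ are dense in $X$.\smallskip

\noindent(b) If $(Y,g)$ is a system and $h$ witnesses $(X,G_f)\preceq^i_c(Y,G_g)$, then $h[X]$ is a subsystem and $h$ is an isomorphism onto $(h[X],G_g)$. In particular, if $(Y,g)$ is $\kappa$-critical too, then $h$ is an isomorphism onto $(Y,G_g)$.\end{lem}

\pf (a) Suppose that $f^2$ is the identity on a nonempty open set $O$. Choose a nonempty clopen $C\subseteq O$ such that $C\subseteq F_f$ or $C\cap f[C]=\emptyset$. Then $C\cup f[C]$ is a clopen subsystem, colored by the characteristic function of $C$. Its complement is a proper subsystem, hence $\kappa$-colorable. So $X$ is $\kappa$-colorable, which is absurd.\smallskip

\noindent(b) If $f^2(x)\neq x$, then $h$ maps the two neighbors of $x$ to two distinct neighbors of $h(x)$, so that
$$\{h(f(x)),\,h(f^{-1}(x))\}=\{g(h(x)),\,g^{-1}(h(x))\}.$$
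This is a closed condition on $x$, so by (a) it holds everywhere. It shows that the compact set $h[X]$ is invariant, and that every neighbor of $h(x)$ is the image of a neighbor of $x$. For the last assertion, note that $h[X]$ is not $\kappa$-colorable.\epf

\begin{cor}\label{min} A $\kappa$-critical subshift is minimal in $\mathcal{S}_\kappa$. A $\kappa$-critical system with $F_f$ open is minimal in $\mathcal{H}_\kappa$, and so is $(\mathbb{X}_1,G_{f_1})$.\end{cor}

\pf Let $(X,f)$ be $\kappa$-critical, and let $(Z,G_g)\preceq^i_c(X,G_f)$ with $(Z,g)$ admissible and not $\kappa$-colorable. A $\kappa$-critical subsystem of $Z$ has its graph isomorphic to $(X,G_f)$ by Lemma \ref{rigid}(b), so $(X,G_f)\preceq^i_c(Z,G_g)$. This gives the first two assertions, since $Z$ is automatically admissible in both cases: either it is a subshift, or it is $3$-colorable like $X$, so that $F_g$ is open by Lemma \ref{fix}.

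Now let $(Z,G_g)\in\mathcal{H}_\kappa$ be below $(\mathbb{X}_1,G_{f_1})$. No vertex of $Z$ has two neighbors, so $Z$ has no $\kappa$-critical subsystem, by Lemma \ref{rigid}(a). By Lemma \ref{zorn}, $F_g$ is not open, and Lemma \ref{fix}(a) gives $(\mathbb{X}_1,G_{f_1})\preceq^i_c(Z,G_g)$.\epf

\pf[Proof of Theorem \ref{all}(a), and of existence in Theorems \ref{main}(b), \ref{shift}(b)] Let $(X,G_f)$ be in $\mathcal{H}_\kappa$. If $F_f$ is not open, this graph is above $(\mathbb{X}_1,G_{f_1})$. Otherwise $X$ has a $\kappa$-critical subsystem, whose set of fixed points is relatively open. Likewise, a subshift with no $\kappa$-coloring contains a $\kappa$-critical subshift. In each case we have found a minimal element, by Corollary \ref{min}. Being countable of rank at most $\xi$ passes to closed subsets, and $\mathbb{X}_1$ is countable of rank two, so the same argument applies to the classes in (b).

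For $\mathcal{C}_\kappa$, consider a chain of closed subgraphs $(X_i,G_i)\in\mathcal{C}_\kappa$ of a given closed graph $(X,G)$. If the intersection of the chain has a $\kappa$-coloring, extend it to a continuous $c:X\to\kappa$. The compact set $\{(x,y)\mid c(x)=c(y)\}$ misses $\bigcap_iG_i$, hence some $G_i$, which is absurd. By Zorn's lemma, each member of $\mathcal{C}_\kappa$ contains a {\bf critical closed graph}, meaning a member $M$ of $\mathcal{C}_\kappa$ with no proper closed subgraph in $\mathcal{C}_\kappa$. Any member of $\mathcal{C}_\kappa$ below $M$ is isomorphic to its image in $M$, which must be all of $M$. So $M$ is minimal.\epf

\section{Countable bases}

\subsection{Systems with finitely many limit points}

\noindent{\bf Convention.} In this subsection, $(X,f)$ is a system with $X'$ finite, and $d$ is a compatible metric. Note that $X'$ is invariant. A point is {\bf aperiodic} if its orbit is infinite. The two colors are the elements of $\Z/2\Z$.

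\begin{lem}\label{ends} (a) For each aperiodic $x$, there are unique points $x^-,x^+\in X'$ such that $d(f^n(x),f^n(x^\pm))\to0$ as $n\to\pm\infty$. Moreover $f(x)^\pm=f(x^\pm)$.\smallskip

\noindent(b) Assume that all finite orbits have even size. A $2$-coloring $c$ of $X'$ extends to a $2$-coloring of $X$ if and only if $c(x^-)=c(x^+)$ for each aperiodic $x$.\end{lem}

\pf Both parts are clear if $X$ is finite, so assume $X'\neq\emptyset$. Extend the identity of $X'$ to a continuous map $r:X\to X'$. A closed set disjoint from $X'$ is compact and discrete, hence finite. This applies to
$$E:=\{x\mid r(f(x))\neq f(r(x))\}$$
and to $\{x\mid d(x,r(x))\geq\delta\}$ for each $\delta>0$.\smallskip

\noindent(a) If $x$ is aperiodic, then $f^n(x)$ lies in any one of these sets for only finitely many $n$. Hence $d(f^n(x),r(f^n(x)))\to0$ as $|n|\to\infty$, and there are $x^\pm\in X'$ with
\begin{equation}\label{tail}r(f^n(x))=f^n(x^\pm)\quad\mbox{whenever $\pm n$ is large.}\end{equation}
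These points are as required. They are unique because $f$ permutes the finite set $X'$, and uniqueness gives the last formula.\smallskip

\noindent(b) There is no fixed point, so a $2$-coloring is a continuous map $\bar c$ with $\bar c\circ f=\bar c+1$. Suppose that such a map extends $c$. By uniform continuity, $\bar c(f^n(x))=c(f^n(x^\pm))$ when $\pm n$ is large. Subtracting $n$ gives $c(x^-)=\bar c(x)=c(x^+)$.

Conversely, assume the condition and define $\bar c$ orbit by orbit. On the orbits that miss $E$, which include those in $X'$, put $\bar c:=c\circ r$. On the finite orbits that meet $E$, alternate the two colors. On the infinite orbits that meet $E$, put $\bar c(x):=c(x^-)=c(x^+)$. Then $\bar c$ extends $c$, and $\bar c\circ f=\bar c+1$. By (\ref{tail}), $\bar c$ agrees with $c\circ r$ at all but finitely many points of each orbit of the last kind. Only finitely many orbits meet $E$, so $\bar c$ differs from the continuous map $c\circ r$ at finitely many points, all isolated. Thus $\bar c$ is continuous.\epf

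\noindent{\bf Notation.} Assume that all finite orbits have even size, and fix a $2$-coloring $c_0$ of $X'$. Let $\Gamma(X)$ be the multigraph whose vertices are the orbits in $X'$ and whose edges are the infinite orbits. The edge $\Orb(x)$ goes from $\Orb(x^-)$ to $\Orb(x^+)$, and has {\bf weight} $c_0(x^-)+c_0(x^+)\in\Z/2\Z$. This does not depend on the choice of $x$ in its orbit. Cycles in $\Gamma(X)$ ignore the directions of the edges, and may have length one or two. The weight of a cycle is the sum of the weights of its edges.

\begin{cor}\label{cycle} If all finite orbits have even size, then $G_f$ is $2$-colorable if and only if $\Gamma(X)$ has no cycle of weight $1$.\end{cor}

\pf The $2$-colorings of $X'$ are the maps $c_0+t$, where $t$ is constant on orbits. By Lemma \ref{ends}(b), $G_f$ is $2$-colorable exactly when some function $t$ on the vertices satisfies $t(O)+t(O')=\mbox{weight}(Z)$ for each edge $Z$ from $O$ to $O'$. If so, summing shows that every cycle has weight $0$. Conversely, if every cycle has weight $0$, solve the equations along a spanning forest. Each remaining edge closes a cycle, so its equation holds too.\epf

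\begin{lem}\label{cont} Assume that $X$ has finitely many orbits, and let $(Y,g)$ be a system with $Y'$ finite. Let $h:X\to Y$ be injective, with $h\circ f=g\circ h$ and $h(x^\pm)=h(x)^\pm$ for each aperiodic $x$. Then $h$ is continuous, so that $(X,G_f)\preceq^i_c(Y,G_g)$.\end{lem}

\pf Otherwise there is a sequence $u_n\to u$ with $h(u_n)$ bounded away from $h(u)$. Passing to a subsequence, we have $u_n=f^{k_n}(x)$ for a single aperiodic $x$, with, say, $k_n\to+\infty$. Then $f^{k_n}(x^+)\to u$, so $f^{k_n}(x^+)=u$ for large $n$, because $X'$ is finite. Applying $h$ gives $g^{k_n}(h(x)^+)=h(u)$. Hence $h(u_n)=g^{k_n}(h(x))\to h(u)$, a contradiction.\epf

\subsection{Homeomorphisms}

In $\Sigma_{\bf p}$, the orbits of the $z_i$'s consist of isolated points, and their union is dense. The set $\Sigma_{\bf p}'$ is the union of the orbits of the $y_i$'s, which have sizes $\lambda_i$. We read from the definition that
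\begin{equation}\label{model}(z_i^-,z_i^+)=(y_{i+\varepsilon_i},y_{i+1-\varepsilon_i})\ \ (i<l),\qquad(z_l^-,z_l^+)=(y_l,\sigma^{-m}(y_0)).\end{equation}

\begin{lem}\label{crit} The odd cycles and the $\Sigma_{\bf p}$'s are $2$-critical.\end{lem}

\pf An odd cycle is a single orbit and has no $2$-coloring. For $\Sigma_{\bf p}$, choose $c_0$ with $c_0(y_i)=0$ for all $i$. By (\ref{model}), $\Gamma(\Sigma_{\bf p})$ is a single cycle, of weight $m\bmod2=1$. A proper subsystem $K$ omits an infinite orbit, by density, so $\Gamma(K)$ has no cycle. Apply Corollary \ref{cycle} to $\Sigma_{\bf p}$ and to $K$.\epf

\pf[Proof of Theorem \ref{main}(a)] The listed graphs are in the class, by Lemmas \ref{fix} and \ref{crit}. Let $(X,f)$ have no $2$-coloring, with $X'$ finite. If $F_f$ is not open, then $(X,G_f)$ is above $(\mathbb{X}_1,G_{f_1})$. Otherwise $F_f$ is clopen and meets no edge, so we may delete it. If an orbit of odd size remains, it is a copy of an odd cycle. So we may assume that all finite orbits have even size.

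Corollary \ref{cycle} gives a cycle of weight $1$, with distinct vertices $O_0,\dots,O_l$ and distinct edges $Z_0,\dots,Z_l$, where $Z_i$ joins $O_i$ and $O_{i+1}$, and $O_{l+1}:=O_0$. Let $\varepsilon_i:=0$ if $Z_i$ goes from $O_i$ to $O_{i+1}$, and $\varepsilon_i:=1$ otherwise. We choose the direction of the numbering so that $\varepsilon_l=0$. Put $\lambda_i:=|O_i|$ and pick $v_0\in O_0$. Since $f(x)^\pm=f(x^\pm)$, we can choose successively, for $i=0,\dots,l$, points $u_i\in Z_i$ and $v_{i+1}\in O_{i+1}$ with
$$(u_i^-,u_i^+)=(v_{i+\varepsilon_i},v_{i+1-\varepsilon_i}).$$
The weights of the $Z_i$'s add up to $c_0(v_0)+c_0(v_{l+1})=1$. Hence $v_{l+1}=f^{-m}(v_0)$ for some odd $m<\lambda_0$. This defines ${\bf p}\in\mathcal{P}$. By (\ref{model}), the injection
$$\sigma^k(y_i)\mapsto f^k(v_i),\qquad\sigma^k(z_i)\mapsto f^k(u_i)\qquad(i\leq l,\ k\in\Z)$$
satisfies the hypotheses of Lemma \ref{cont}. So $(\Sigma_{\bf p},G_\sigma)\preceq^i_c(X,G_f)$, and we have a basis.

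It remains to compare its members. The graph $(\mathbb{X}_1,G_{f_1})$ is not below any other, since the others are $3$-colorable. It is not above any other, since the others have a vertex with two neighbors. By Lemmas \ref{crit} and \ref{rigid}(b), two of the others are comparable only if they are isomorphic, and then they have the same list of orbit sizes. This distinguishes the odd cycles from each other and from the $\Sigma_{\bf p}$'s. It also shows that if ${\bf p}'\in\mathcal{F}_{\bf p}$, then $l'=l$ and $(\lambda'_i)_{i\leq l}$ is a permutation of $(\lambda_i)_{i\leq l}$. Thus $\mathcal{F}_{\bf p}$ is finite, and keeping one parameter in each $\mathcal{F}_{\bf p}$ leaves a countably infinite antichain basis.\epf

\subsection{Subshifts}

\pf[Proof of Theorem \ref{shift}(a)] Let $n$ be even or $1$. Then ${}_n\Sigma$ is the union of a dense infinite orbit $\Orb(z)$ and the orbits of $z^-=0^\Z$ and $z^+$. It has no $2$-coloring, by Lemma \ref{fix}(a). Its proper subsystems are finite, with orbits of size $1$ or even, so it is $2$-critical. The lists of sizes of its finite orbits are $(1)$ for $n=0$ and $(1,n)$ otherwise, while the odd cycles and the $\Sigma_{\bf p}$'s have no fixed point. So the antichain assertion follows as above from Lemma \ref{rigid}(b).

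Now let $\Sigma$ be a subshift with $\Sigma'$ finite and no $2$-coloring. If $F_\sigma$ is open, the previous proof finds an odd cycle or some $\Sigma_{\bf p}$ below it. Otherwise some $a^\Z\in\Sigma$ is not isolated. For each $k$, a word $a^ka'$ or $a'a^k$ with $a'\neq a$ then occurs in $\Sigma$. By compactness, some nonconstant $x\in\Sigma$ equals $a$ on a half-line. This point is aperiodic. Working with $\sigma^{-1}$ if necessary, which induces the same graph, we may assume that $x^-=a^\Z$.

Put $n:=0$ if $x^+=x^-$, and $n:=|\Orb(x^+)|$ otherwise. If $n\geq3$ is odd, then $\Orb(x^+)$ is a copy of ${}_n\Sigma$. In the other cases, Lemma \ref{cont} applies to the equivariant injection from ${}_n\Sigma$ into $\Sigma$ that sends $z,z^-,z^+$ to $x,x^-,x^+$.\epf

\section{Bases of size continuum}

Every space embeds into $2^\omega$, so there are at most $2^{\aleph_0}$ closed or induced graphs up to isomorphism. A basis contains a graph equivalent to each minimal element. Moreover, equivalent critical graphs are isomorphic, by Section 3. So each lower bound will follow from Corollary \ref{min}, or its analogue for closed graphs, once we have $2^{\aleph_0}$ non-isomorphic critical examples of the right kind. The following lemma is the usual counting of block maps.

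\begin{lem}\label{count} Fix a finite alphabet $A$. The graphs induced by $2^{\aleph_0}$ distinct subshifts of $A^\Z$, each with a dense infinite orbit, fall into $2^{\aleph_0}$ isomorphism classes.\end{lem}

\pf Let $h$ be an isomorphism from $(\Sigma,G_\sigma)$ onto the graph of a subshift of $A^\Z$. A dense infinite orbit of $\Sigma$ is a two-way infinite path, which $h$ maps onto another such path. So $h\circ\sigma=\sigma^\theta\circ h$ on this orbit for some $\theta=\pm1$, and then everywhere by density. Thus $h(y)(k)=h(\sigma^{\theta k}(y))(0)$, and $h$ is determined by $\theta$ and the continuous map $y\mapsto h(y)(0)$. As $\Sigma$ has countably many clopen sets, there are countably many possibilities for $h[\Sigma]$. So each class contains only countably many of the given subshifts.\epf

\pf[End of the proof of Theorems \ref{main}(b) and \ref{shift}(b)] Let $S$ be an infinite subset of $\{2^n\mid n\geq1\}$. Let $t_S$ be the sequence $(01)^\infty$ with the $0$'s at the positions in $S$ changed into $2$'s. Put
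$$x_S:=(01)^{-\infty}\cdot3\,t_S,\qquad u:=(01)^\Z,\qquad T:=\Orb(u)\cup\Orb\big((01)^{-\infty}\cdot21(01)^\infty\big).$$
The gaps in $S$ tend to infinity, so the orbit closure of $x_S$ is $\Sigma_S:=\Orb(x_S)\cup T$. This subshift is countable and has no fixed point. Its successive derivatives are $T$, $\Orb(u)$ and $\emptyset$, so it has rank three. It determines $S$, since $x_S$ is its only point with a $3$ at coordinate $0$.

Both $\sigma^{-2n}(x_S)$ and $\sigma^{3\cdot2^n+1}(x_S)$ converge to $u$. A $2$-coloring $c$ would therefore satisfy both $c(u)=c(x_S)$ and $c(u)=c(x_S)+1$. On the other hand, a proper subsystem is contained in $T$, which is colored by testing whether $y(0)=1$. So $\Sigma_S$ is $2$-critical, and Lemma \ref{count} concludes.\epf

\pf[Proof of Theorems \ref{main}(c) and \ref{shift}(c)] We use Sturmian subshifts [M-H]. For an irrational $\alpha\in(0,1)$ and $t\in\mathbb{R}$, define $s_t\in2^\Z$ by
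$$s_t(k):=\lfloor t+(k+1)\alpha\rfloor-\lfloor t+k\alpha\rfloor,$$
and let $R_\alpha$ be the closure of $\{s_t\mid t\in\mathbb{R}\}$. The map $t\mapsto s_t$ is right-continuous and $1$-periodic, and $\sigma(s_t)=s_{t+\alpha}$.

A word occurring in $R_\alpha$ occurs at coordinate $0$ of $s_t$ for all $t$ in some interval. The rotation by $\alpha$ modulo $1$ visits this interval with uniformly bounded gaps. So the word occurs with bounded gaps in every point of $R_\alpha$, and all forward orbits are dense. The number of $1$'s in a block of length $n$ is within $1$ of $n\alpha$. Hence $R_\alpha$ determines $\alpha$ and has no periodic point. It follows that $R_\alpha$ is perfect, that is, of rank zero.

If $c$ were a $2$-coloring of $R_\alpha$, then $t\mapsto c(s_t)$ would be right-continuous with periods $1$ and $2\alpha$, hence constant. This contradicts $c(s_{t+\alpha})\neq c(s_t)$. The only proper subsystem is empty, so $R_\alpha$ is $2$-critical, and Lemma \ref{count} concludes.\epf

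This completes the proofs of Theorems \ref{main} and \ref{shift}.\medskip

\pf[Proof of Theorem \ref{all}(b)] The $\Sigma_S$'s settle the case of $\mathcal{H}_2$, and Lemma \ref{fix} that of $\mathcal{H}_\kappa$ for $\kappa\geq3$.

For $\mathcal{S}_\kappa$, take the orbit closure of $3^{-\infty}\cdot t_S$, which is $\Orb(3^{-\infty}\cdot t_S)\cup T\cup\{3^\Z\}$. It determines $S$, and it has no $\aleph_0$-coloring because $3^\Z$ is not isolated. Its proper subsystems lie in $T\cup\{3^\Z\}$, which is $2$-colorable. So it is $\kappa$-critical for every $\kappa\geq2$, and Lemma \ref{count} applies.

For $\mathcal{C}_\kappa$, note that $(R_\alpha,G_\sigma)$ is closed. We claim that each of its proper closed subgraphs $H$ is $2$-colorable. Indeed, $H$ omits an edge, so there is a nonempty clopen set $U$ with $(y,\sigma(y))\notin H$ for all $y\in U$. The least $n(y)\geq0$ with $\sigma^{n(y)}(y)\in U$ exists and is a continuous function of $y$. As $n(\sigma(y))=n(y)-1$ outside $U$, the parity of $n(y)$ colors $H$.

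Now add $\kappa-2$ isolated points to $R_\alpha$, and join them to each other and to every point of $R_\alpha$. The resulting graph is in $\mathcal{C}_\kappa$, so it contains a critical closed graph $M_\alpha$. The restriction of $M_\alpha$ to $R_\alpha$ is not $2$-colorable, so by the claim it is all of $(R_\alpha,G_\sigma)$. Thus $(R_\alpha,G_\sigma)$ is recovered from $M_\alpha$ by restricting to the non-isolated points. By Lemma \ref{count}, the $M_\alpha$'s fall into $2^{\aleph_0}$ isomorphism classes.\epf

\noindent{\bf Remark.} The graphs $M_\alpha$ are uncountable. The longer construction in Section 5 of [dR-L-Z] gives examples in $\mathcal{C}_\kappa$ that are moreover countable of rank two, which Theorem \ref{all} does not require.

\section{References}

\noindent[B-K]\ \ A. B\l aszczyk and D. Y. Kim, A topological version of a combinatorial theorem of Kat\v etov, {\it Comment. Math. Univ. Carolin.} 29, 4 (1988), 657--663

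\noindent[dR-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous colorings on compact spaces, arXiv:2509.18680, to appear in {\it Boll. Unione Mat. Ital.}

\noindent[Ha]\ \ F. Harary, On the notion of balance of a signed graph, {\it Michigan Math. J.} 2, 2 (1953), 143--146

\noindent[L]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics, {\it Dissertationes Math.} 586 (2023), 1--92

\noindent[M-H]\ \ M. Morse and G. A. Hedlund, Symbolic dynamics II. Sturmian trajectories, {\it Amer. J. Math.} 62 (1940), 1--42

\noindent[S-T]\ \ V. Salo and I. T\"orm\"a, Complexity of conjugacy, factoring and embedding for countable sofic shifts of rank 2, arXiv:1408.6695

\end{document}
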